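\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\row}{\mathrm{row}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Latin square parities via Hadamard's inequality]
{Hadamard's inequality shows that the parities of Latin squares are
asymptotically balanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Latin squares of order $n$ fall into four parity classes. Cavenagh
and Wanless proved that these classes are asymptotically equal in size,
and that the same holds for reduced squares and for normalised unipotent
squares. We give a short elementary proof. Each signed count is an
average of products of $n$ determinants with entries in $\{0,\pm1\}$. By
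Hadamard's inequality its absolute value is at most $n^{n^2/2}$, which is
negligible beside the number of squares.
\end{abstract}

\subjclass[2020]{05B15}
\keywords{Latin square; parity; Alon--Tarsi conjecture; Hadamard's inequality}

\maketitle

\section{Introduction}

Every row, column and symbol of a Latin square determines a permutation.
Adding up the parities of the permutations of each kind gives three bits,
which satisfy one linear relation and so have four possible values.
Stones and Wanless~\cite{SW} conjectured that the four values are
asymptotically equally common, and Cavenagh and Wanless~\cite{CW} proved
this.

The proof in \cite{CW} changes the parity of a square by switching a row
cycle of odd length. That a suitable cycle nearly always exists is
deduced from three estimates in the detailed switching analysis of
Cavenagh, Greenhill and Wanless~\cite{CGW}. Alpoge~\cite{Alp} took an
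algebraic route. He bounded a coefficient of $(\det X)^n$ using
integration over $\mathrm{SU}(n)$ and representation theory, and compared
the result with an estimate for the number of Latin squares that rests on
the van der Waerden permanent inequality. This settles even orders, but
does not treat reduced squares of odd order. More recently, Kwan, Petrova
and Sawhney~\cite{KPS} and Greenhill, Kopfov\'a, Kwan and
Petrova~\cite{GKKP} have obtained much finer information, about the
parities of individual rows, columns and symbols, by considerably longer
probabilistic arguments.

Our proof is closest to Alpoge's, and we take from him the plan of
bounding a signed count and comparing it with the total. However, it
treats all orders and all three classes of squares at once, and it needs
neither $\mathrm{SU}(n)$ nor the permanent inequality. It quotes just two
textbook facts.
\begin{itemize}
\item \emph{Hadamard's inequality.} The absolute value of a real
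determinant is at most the product of the Euclidean lengths of its rows.
\item \emph{M.~Hall's bound} \cite{Hall}. For $0\le k<n$, a $k\times n$
Latin rectangle can be extended by one row in at least $(n-k)!$ ways.
\end{itemize}

We follow the terminology of \cite{CW}. Write $[n]=\{1,\dots,n\}$. A
$k\times n$ \emph{Latin rectangle} has $k$ rows, each a permutation of
$[n]$, and repeats no symbol within a column. When $k=n$ it is a
\emph{Latin square}. We identify a Latin square $L$ with the set of
triples $(r,c,s)\in[n]^3$ such that the cell in row $r$ and column $c$
holds the symbol $s$. The square is \emph{reduced} if its first row and
first column both read $1,2,\dots,n$. It is \emph{normalised unipotent}
if its first row reads $1,2,\dots,n$ and every diagonal entry is $1$.

The row, column and symbol permutations of $L$ are defined by
\[
\sigma^{\row}_r(c)=s,\qquad \sigma^{\col}_c(r)=s,\qquad
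\sigma^{\sym}_s(r)=c\qquad\text{for }(r,c,s)\in L.
\]
Let $\pi_{\row}$, $\pi_{\col}$ and $\pi_{\sym}$ count, modulo $2$, the odd
permutations of the three kinds. The triple
$\pi_{\row}\pi_{\col}\pi_{\sym}$ is the \emph{parity} of $L$. The square is
\emph{row-even} or \emph{row-odd} according as $\pi_{\row}$ is $0$ or $1$,
and likewise for columns and symbols. It is \emph{even} or \emph{odd}
according as $\pi_{\row}+\pi_{\col}$ is $0$ or $1$ modulo $2$. Call a
triple of bits $\alpha\beta\gamma$ \emph{admissible} if
$\alpha+\beta+\gamma\equiv\binom n2\pmod 2$. Thus the admissible triples
are
\begin{align*}
000,\ 011,\ 101,\ 110&\qquad\text{if }n\equiv0,1\pmod4,\\
111,\ 100,\ 010,\ 001&\qquad\text{if }n\equiv2,3\pmod4.
\end{align*}

There are $L_n$ Latin squares of order $n$, of which $R_n$ are reduced and
$U_n$ are normalised unipotent. A superscript restricts a count to the
squares with a given parity or property. We prove Theorem~1 of \cite{CW},
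which reads as follows.

\begin{theorem}[Cavenagh and Wanless]\label{t:main}
Let $C_n$ stand for any one of $L_n$, $R_n$ and $U_n$. As $n\to\infty$,
\[
C_n^{\pi}\sim\tfrac14C_n\qquad\text{and}\qquad C_n^{P}\sim\tfrac12C_n,
\]
where $\pi$ is any admissible triple and $P$ is any of the properties
even, odd, row-even, row-odd, column-even, column-odd, symbol-even and
symbol-odd.
\end{theorem}

Exact equality is not expected: the Alon--Tarsi conjecture~\cite{AT}
predicts that the numbers of even and odd Latin squares differ whenever
$n$ is even. Our proof shows that $C_n^\pi$ always lies within
$\frac34n^{n^2/2}$ of $\frac14C_n$.

\section{The signs cancel}

The heart of the proof is a bound on signed counts. Determinantal
formulae for such counts are well known; see Stones~\cite{Sto},
Kotlar~\cite{Kot} and Alpoge~\cite{Alp}. The average over
$\pm1$ matrices below is the one that McKay and Wanless~\cite{MW} used,
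with permanents, to express $L_n$. We add two observations. Entries of the
square can be prescribed by putting zeros into the matrices, and
Hadamard's inequality applies wherever those zeros are.

\begin{lemma}\label{l:cancel}
For every $A\subseteq[n]^3$ and every $t\in\{\row,\col,\sym\}$,
\[
\Bigl|\sum_{L\subseteq A}(-1)^{\pi_t(L)}\Bigr|\le n^{n^2/2},
\]
where the sum is over the Latin squares of order $n$ contained in $A$.
\end{lemma}

\begin{proof}
By permuting the three coordinates we may assume that $t=\row$. Let
$x_{cs}$, for $c,s\in[n]$, be independent and uniform in $\{-1,1\}$. For
$r\in[n]$, let $X_r$ be the $n\times n$ matrix whose $(c,s)$ entry is
$x_{cs}$ if $(r,c,s)\in A$, and $0$ otherwise. We claim that
\begin{equation}\label{e:average}
\sum_{L\subseteq A}(-1)^{\pi_{\row}(L)}
=\E\Bigl[\det X_1\cdots\det X_n\prod_{c,s}x_{cs}\Bigr].
\end{equation}
Expanding $\det X_1\cdots\det X_n$ gives one term for each $n\times n$
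array whose rows $\sigma_1,\dots,\sigma_n$ are permutations and whose
triples all lie in $A$. That term is
\[
\sgn(\sigma_1)\cdots\sgn(\sigma_n)\prod_{c,s}x_{cs}^{m_{cs}},
\]
where $m_{cs}$ counts the occurrences of symbol $s$ in column $c$. Now
$\E\prod_{c,s}x_{cs}^{m_{cs}+1}$ is $1$ if every $m_{cs}$ is odd, and $0$
otherwise. The $n^2$ non-negative integers $m_{cs}$ sum to $n^2$, so they
are all odd exactly when they all equal $1$, that is, when the array is a
Latin square. This proves \eqref{e:average}.

Each row of $X_r$ has length at most $\sqrt n$, so
$|\det X_r|\le n^{n/2}$ by Hadamard's inequality. Hence the right side of
\eqref{e:average} has absolute value at most $n^{n^2/2}$.
\end{proof}

Next we need $L_n$ to be much larger than $n^{n^2/2}$. Stronger bounds
than the following one are standard (see Section~\ref{s:end}), but it is
all we require and it has a quick direct proof. Hall's bound alone gives
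the exponent $(\frac12-o(1))n^2$, so it is enough to gain something on the
first third of the rows. A routine double count does this.

\begin{lemma}\label{l:many}
$L_n\ge(2e)^{-n^2}n^{5n^2/9}$.
\end{lemma}

\begin{proof}
We first show that a $k\times n$ Latin rectangle with $k\le n/3$ can be
extended by one row in at least $n!/2^n$ ways. Call a symbol
\emph{forbidden} in a column if it already occurs there. Each column has
$k$ forbidden symbols, and each symbol is forbidden in $k$ columns. Let
$G_j$ be the set of permutations of $[n]$ that put no forbidden symbol in
columns $1,\dots,j$, so that $|G_0|=n!$.

Given $\sigma\in G_{j-1}\setminus G_j$, there are at least $n-2k\ge n/3$
columns $c$ such that $\sigma(c)$ is not forbidden in column $j$ and
$\sigma(j)$ is not forbidden in column $c$. For each of them, exchanging
$\sigma(j)$ and $\sigma(c)$ produces a member of $G_j$. Each member of
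$G_j$ is produced at most $k\le n/3$ times, since the exchange can be
undone once we know which forbidden symbol stood in column $j$. Therefore
$|G_{j-1}\setminus G_j|\le|G_j|$. It follows that
$|G_j|\ge\frac12|G_{j-1}|$, and so $|G_n|\ge n!/2^n$, as required.

Now build a square row by row, using this estimate for the first
$m=\lceil n/3\rceil$ rows and Hall's bound for the rest. The exponential
series shows that $d!\ge e^{-n}n^d$ for every $d$. Hence
\[
L_n\ge\Bigl(\frac{n!}{2^n}\Bigr)^{m}\prod_{d=1}^{n-m}d!
\ge(2e)^{-n^2}n^{mn+(n-m)^2/2},
\]
and $mn+(n-m)^2/2=(n^2+m^2)/2\ge5n^2/9$.
\end{proof}

The last ingredient is the linear relation between the three parities,
due to Janssen~\cite{Jan} and Zappa~\cite{Zap}. We include a proof for
completeness, with no claim of novelty.

\begin{lemma}\label{l:relation}
The parity of every Latin square is admissible.
\end{lemma}

\begin{proof}
A triple $(r,c,s)\in L$ is determined by any two of its coordinates. So,
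as $(r,c,s)$ runs through $L$, each arrow in
\[
(r,c)\mapsto(r,s)\mapsto(s,r)\mapsto(s,c)\mapsto(c,s)\mapsto(c,r)\mapsto(r,c)
\]
defines a permutation of $[n]^2$. The first, third and fifth have parities
$\pi_{\row}$, $\pi_{\sym}$ and $\pi_{\col}$. Each of the other three is a
product of $\binom n2$ transpositions. The composite is the identity, so
$\pi_{\row}+\pi_{\col}+\pi_{\sym}+3\binom n2$ is even.
\end{proof}

It remains to put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The class counted by $C_n$ is defined by prescribing the symbols in a
(possibly empty) set of cells. It therefore consists of the Latin squares
contained in $A$, where $A$ omits just those triples that put a wrong
symbol in one of these cells.

Let $\pi=\alpha\beta\gamma$ be admissible. By Lemma~\ref{l:relation}, the
parity of a square $L$ either equals $\pi$ or differs from it in exactly
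two places. The expression
\[
1+(-1)^{\alpha+\pi_{\row}(L)}+(-1)^{\beta+\pi_{\col}(L)}
 +(-1)^{\gamma+\pi_{\sym}(L)}
\]
is $4$ in the first case and $0$ in the second. Summing over
$L\subseteq A$ and applying Lemma~\ref{l:cancel} gives
\begin{equation}\label{e:error}
|4C_n^{\pi}-C_n|\le3n^{n^2/2}.
\end{equation}

Any Latin square can be brought into our class by permuting its columns
and rows. First arrange the columns to put the first row in order. Then
arrange the other rows, either to put the first column in order or to put
the symbol $1$ on the diagonal. Thus $C_n\ge L_n/n!^2\ge n^{-2n}L_n$, and
Lemma~\ref{l:many} gives
\[
\frac{n^{n^2/2}}{C_n}\le\bigl(2e\,n^{2/n-1/18}\bigr)^{n^2}\longrightarrow0.
\]
With \eqref{e:error}, this shows that $C_n^\pi\sim\frac14C_n$. Finally,
each of the eight properties $P$ holds for exactly two of the four
admissible parities, so $C_n^P\sim\frac12C_n$.
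\end{proof}

\section{Concluding comments}\label{s:end}

Lemma~\ref{l:many} serves only to keep the proof elementary. The van der
Waerden permanent inequality, proved by Egorychev and by Falikman, yields
the standard bound
\[
L_n\ge n!^{2n}/n^{n^2}\ge(n/e^2)^{n^2};
\]
see \cite[Chapter~17]{vLW}. A reader content to quote this can omit
Lemma~\ref{l:many} and Hall's bound altogether. Inequality
\eqref{e:error} then gives
\[
\Bigl|\frac{C_n^\pi}{C_n}-\frac14\Bigr|
\le n^{2n}\Bigl(\frac{e^4}{n}\Bigr)^{n^2/2}
\qquad\text{and}\qquad
\bigl|C_n^\pi-\tfrac14C_n\bigr|\le C_n^{1/2+o(1)}
\]
for every admissible $\pi$. For unrestricted squares this square-root
cancellation is Alpoge's theorem~\cite{Alp}, and his bound on the signed
count is smaller than ours by a factor exponential in $n^2$. Here it is
obtained also for reduced and for normalised unipotent squares, of odd as
well as even order. In particular, it establishes more than the relative
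error $O(n^{-cn})$ suggested by the heuristic at the end of \cite{CW}.

The price of the short proof is that it provides no explicit way to turn a
square of one parity into a square of another. Unlike the argument in
\cite{CW}, it tells us nothing about the row cycles of a typical Latin
square.

\end{document}
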